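# The diffusion operators on Euclidean space whose eigenfunctions are chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral proof of the fourth moment theorem applies to diffusion operators for which a product of eigenfunctions with eigenvalues $\lambda$ and $\lambda'$ only involves eigenvalues at most $\lambda+\lambda'$. We determine all operators $\Delta-\nabla V\cdot\nabla$ on $\mathbb R^n$, with $V$ smooth, that have this property, when the eigenvalues are integers or the semigroup is hypercontractive. The invariant measure must be a product, but its factors need not be Gaussian. Up to affine maps they form a countable family, given by explicit algebraic equations, which contains an infinite sequence built on exceptional Hermite polynomials. On a compact manifold the property never holds.

## 1. Introduction

The fourth moment theorem of Nualart and Peccati [19] states that normalized elements of a fixed Wiener chaos converge in law to the standard Gaussian as soon as their fourth moments tend to 3. Nourdin and Peccati [18] made it quantitative by Stein's method. Ledoux [15] asked what structure is responsible for this phenomenon, and moved the question to the eigenfunctions of a symmetric diffusion operator $\mathrm L$, with invariant probability measure $\mu$ and carré du champ $\Gamma$. For a class of eigenfunctions that he called chaos, and under a condition on the spectrum, he showed that $-\mathrm LF=\lambda F$ and $\int F^2d\mu=1$ imply

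$$\operatorname{Var}_\mu(\Gamma(F))\le\lambda^2\Big(\frac13\int F^4\,d\mu-1\Big).\tag{1}$$

The left-hand side controls the distance from the law of $F$ to the Gaussian.

Azmoodeh, Campese and Poly [1] reduced the proof of (1) to a spectral bound on $F^2$. With $\mathcal H_\lambda=\ker(\mathrm L+\lambda)$, the general form of this bound is

$$\mathcal H_\lambda\cdot\mathcal H_{\lambda'}\subset\bigoplus_{\sigma\le\lambda+\lambda'}\mathcal H_\sigma .\tag{2}$$

Indeed, $\Gamma(F)-\lambda=\frac12(\mathrm L+2\lambda)(F^2-1)$, and by (2) this only involves the part of the spectrum where $0\le\mathrm L+2\lambda\le2\lambda$. Hence the variance is at most $\lambda\int(F^2-1)(\Gamma(F)-\lambda)\,d\mu$, which equals the right-hand side of (1).

Property (2), with integer spectrum, is the defining axiom of the *fourth moment structures* of [2] and [3, Definition 4.1]. Criteria by higher moments [2], multivariate limit theorems [6] and Edgeworth expansions [16] have been developed under this axiom or close variants. The standard examples are the Ornstein–Uhlenbeck operator, the Laguerre operator (whose state space has a boundary), and operators built from these. The question of which operators satisfy the axiom does not seem to have been settled.

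We answer it for

$$\mathrm L=\Delta-\nabla V\cdot\nabla,\qquad d\mu=e^{-V}dx,\qquad V\in C^\infty(\mathbb R^n).\tag{3}$$

The answer has two parts. First, (2) excludes every interaction: in suitable orthonormal coordinates, $V$ is a sum of functions of one variable. Second, (2) does not force $\mu$ to be Gaussian. The simplest other example is

$$d\mu=C\,\frac{e^{-x^2/2}}{(1+x^2)^2}\,dx,\qquad \mathrm L=\frac{d^2}{dx^2}-\Big(x+\frac{4x}{1+x^2}\Big)\frac d{dx}.\tag{4}$$

Its eigenvalues are $0,3,4,5,\dots$, and its eigenfunctions span the algebra of polynomials whose derivative is divisible by $1+x^2$. The fourth moment theorem therefore holds for all eigenfunctions of all products of copies of (4). Theorem 6 describes all the possible factors.

The closest classifications are those of Mazet [17] and of Bakry, Orevkov and Zani [5]. They concern diffusions whose eigenfunctions are assumed to span all polynomials. Here nothing is assumed on the form of the eigenfunctions. They turn out to be polynomials, but (4) shows that they need not span all of them.

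The operator (4) and its relatives in Section 4 are known, in Schrödinger form, as exactly solvable oscillators [10, 7, 13]. Polynomials with derivative divisible by a Hermite Wronskian appear in their recurrence relations [14]. To our knowledge their connection with (2) had not been noticed.

Several tools come from integrable systems. Iterated commutators are used as by Duistermaat and Grünbaum [11]. Quasi-invariant polynomials go back to Chalykh and Veselov [9]. Lemmas 10 and 11 are analogues, under different hypotheses, of the locus theory of Chalykh, Feigin and Veselov [8].

Section 2 shows, on any complete manifold, that (2) makes eigenfunctions polynomial along geodesics. Section 3 states the classification, and Section 4 constructs the one-dimensional examples. Section 5 studies the complex poles of the drift, and Section 6 completes the proof. The last section lists what is left open.

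## 2. Eigenfunctions along geodesics

In this section $\mathrm L=\Delta-\nabla V\cdot\nabla$ acts on a complete connected Riemannian manifold without boundary, of positive dimension. The function $V$ is smooth and $d\mu=e^{-V}d\mathrm{vol}$ is a probability measure. Then $\mathrm L$ is essentially self-adjoint on $C_c^\infty$, its eigenfunctions are smooth, and $\Gamma(F,G)=\nabla F\cdot\nabla G$ (see [4]).

Let $\mathcal A$ be the space of finite sums of real eigenfunctions, and $\mathcal A_{\mathbb C}$ its complexification. The *spectrum* of an element of $\mathcal A$ is the set of eigenvalues of $-\mathrm L$ that occur in it.

**Definition 1.** The operator $\mathrm L$ has a *chaos structure* if $\mathcal A$ is dense in $L^2(\mu)$ and (2) holds, the sum being algebraic. The structure is *tame* if at least one of the following holds:

(a) all the eigenvalues are integers;

(b) $\mu$ satisfies a logarithmic Sobolev inequality.

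In a chaos structure, $\mathcal A$ is an algebra, stable under $\mathrm L$ and therefore under $\Gamma$.

**Lemma 2.** *Let $\mathrm L$ have a chaos structure.*

*(i) Every $u\in C_c^\infty$ is a limit of elements of $\mathcal A$, in the graph norm of every power of $\mathrm L$ and in $C^\infty$ on compact sets. In particular $\mathcal A$ separates points, and its differentials span every cotangent space.*

*(ii) A nonzero ideal of $\mathcal A_{\mathbb C}$ which is stable under $\mathrm L$ is equal to $\mathcal A_{\mathbb C}$.*

*Proof.* The partial sums of the spectral expansion of $u$ converge in all graph norms, and local elliptic estimates give (i). If the ideal in (ii) contains $F\ne0$, it contains $F\bar F$. It then contains the constant $\int|F|^2d\mu$, which is obtained by applying a polynomial in $\mathrm L$ to $F\bar F$. ∎

Let $M_F$ denote multiplication by $F$, and define the differential operators

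$$T_0=M_F,\qquad T_{r+1}=\mathrm LT_r-T_r\mathrm L .$$

The order of $T_r$ usually grows with $r$. In a tame chaos structure it does not.

**Proposition 3.** *Let $\mathrm L$ have a tame chaos structure. For every $F\in\mathcal A$ there is $N$ such that all the $T_r$ have order at most $N$.*

*Proof.* Let $F$ have spectrum in $[0,\lambda]$. By (2) and the symmetry of $M_F$,

$$G\in\mathcal H_\sigma\ \Longrightarrow\ FG\text{ has spectrum in }[\sigma-\lambda,\sigma+\lambda].\tag{5}$$

Assume (a), with $\lambda$ an integer. By (5), $M_F$ acts on $\mathcal A$ as a sum of operators shifting the eigenvalue by $j=-\lambda,\dots,\lambda$. Hence $\prod_{|j|\le\lambda}(\operatorname{ad}\mathrm L-j)M_F$ vanishes on $\mathcal A$. By Lemma 2(i) it is the zero differential operator. So every $T_r$ is a linear combination of $T_0,\dots,T_{2\lambda}$.

Assume (b). By hypercontractivity [4], there is $c>0$ such that $\|G\|_p\le(p-1)^{c\Lambda}\|G\|_2$ whenever $p\ge2$ and $G\in\mathcal A$ has spectrum in $[0,\Lambda]$. Hölder's inequality with exponents $\Lambda+2$ and $2+4/\Lambda$ gives

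$$\|FG\|_2\le e^{4c}(\Lambda+1)^{c\lambda}\|F\|_2\|G\|_2 .$$

Let $G$ have spectrum in $[j,j+1)$. Replacing $\mathrm L$ by $\mathrm L+j$ does not change $T_r$. Expanding the commutators and using (5), we get $\|T_rG\|_2\le C_r(j+1)^{c\lambda}\|G\|_2$, with $C_r$ independent of $j$. Fix an integer $m\ge c\lambda+1$. Summing over $j$ by Cauchy–Schwarz yields

$$\|T_rG\|_2\le C_r'\,\|(1-\mathrm L)^mG\|_2,\qquad G\in\mathcal A .$$

By Lemma 2(i) and Fatou's lemma this extends to $C_c^\infty$. Testing on $\chi e^{i\tau\varphi}$, with $\tau\to\infty$, shows that $T_r$ has order at most $2m$. ∎

**Corollary 4.** *In a tame chaos structure, every eigenfunction is a polynomial of bounded degree along geodesics, and no nonconstant geodesic stays in a compact set. No compact manifold carries a chaos structure, whatever the metric and the potential.*

*Proof.* The symbol of order $r$ of $T_r$ at $(x,\xi)$ is $2^r$ times the $r$th derivative of $F$ along the geodesic with initial data $(x,\xi)$. It vanishes for $r=N+1$. Since $\mathcal A$ separates points, some eigenfunction is a nonconstant polynomial along any given nonconstant geodesic, and is therefore unbounded on it. On a compact manifold (b) always holds. ∎

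## 3. Chaos structures on Euclidean space

The one-dimensional factors are indexed by the following objects.

**Definition 5.** A *configuration* is a finite, possibly empty, set $Y\subset\mathbb R\setminus\{0\}$ with integer multiplicities $m_y\ge1$, invariant with its multiplicities under $y\mapsto-y$, such that for every $y\in Y$

$$y=\sum_{y'\ne y}\frac{2m_{y'}}{y-y'},\qquad\sum_{y'\ne y}\frac{m_{y'}}{(y-y')^{2j+1}}=0\quad(1\le j<m_y).\tag{6}$$

To $Y$ we associate the probability measure

$$d\nu_Y=C_Y\,e^{-x^2/2}\prod_{y\in Y}(x^2+y^2)^{-m_y}\,dx .$$

The empty set gives the Gaussian measure, and $Y=\{-1,1\}$ with multiplicities one gives (4). The first equations in (6) describe the critical points of

$$\frac12\sum_y m_yy^2-2\sum_{y<y'}m_ym_{y'}\log(y'-y),$$

which is strictly convex. So there is at most one configuration for each ordered list of multiplicities.

**Theorem 6.** *Let $V$ be smooth on $\mathbb R^n$, with $d\mu=e^{-V}dx$ a probability measure. The operator $\mathrm L=\Delta-\nabla V\cdot\nabla$ has a tame chaos structure if and only if, after a rigid motion,*

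$$\mu=\mu_1\otimes\cdots\otimes\mu_n ,$$

*where each $\mu_i$ is the image of some $\nu_{Y_i}$ under $x\mapsto x/\sqrt{\omega_i}$, with $\omega_i>0$. Such a measure always satisfies (b). It satisfies (a) if and only if all the $\omega_i$ are integers.*

*The configurations whose multiplicities are all one are exactly the zero sets of the Hermite polynomials of even degree.*

In particular, the fourth moment structures of the form (3) are all hypercontractive. The theorem also gives characterizations of the Gaussian measure.

**Corollary 7.** *Let (3) have a tame chaos structure. If $V$ extends to an entire function, or if $n\ge2$ and $V$ is rotation invariant, then $\mu$ is Gaussian.*

Indeed, the complex poles of $\nabla V$ form a finite union of hyperplanes, which must be empty in both cases.

Theorem 6 also applies to the original notion of [15]. Suppose the spectrum is pure point and equal to $\mathbb N$. For $F\in\mathcal H_k$ the iterated gradients are $\Gamma_j(F)=(\frac12\mathrm L+k)^j(F^2)$. So $F$ is a chaos in the sense of [15, Definition 5] exactly when $F^2$ has spectrum in $\{0,2,\dots,2k\}$. *The operators of Theorem 6 with spectrum $\mathbb N$ are precisely those for which every eigenfunction of two independent copies of $\mathrm L$ is a chaos in this sense.*

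In one direction, Section 4 shows that the map $x_i\mapsto(-1)^{\omega_i}x_i$, $1\le i\le n$, acts on $\mathcal H_k$ as $(-1)^k$. Hence squares of eigenfunctions only involve even eigenvalues. Conversely, let $F\in\mathcal H_j$ and $G\in\mathcal H_k$. Squaring $F\otimes G+G\otimes F$ shows that $FG\otimes FG$ has spectrum in $[0,2j+2k]$, which gives (2). The product of (4) with the Ornstein–Uhlenbeck operator is thus a smooth non-Gaussian example for [15].

## 4. Chaos structures in dimension one

Let $Y$ be a configuration and $\mathrm L_Y$ the operator associated with $\nu_Y$. Its potential is

$$V_Y(x)=\frac{x^2}2+\sum_{y\in Y}2m_y\log(x-iy)+\text{const}.$$

Equations (6) say exactly that, at each point $iy$, the function $V_Y-2m_y\log(x-iy)$ has vanishing derivatives of orders $1,3,\dots,2m_y-1$. Let $\mathcal Q_Y$ be the space of real polynomials whose derivatives of these orders vanish at $iy$, for every $y\in Y$.

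**Proposition 8.** *The operator $\mathrm L_Y$ has a chaos structure, with $\mathcal A=\mathcal Q_Y$. Its eigenvalues are the degrees occurring in $\mathcal Q_Y$, and they include all large integers. The eigenfunction of degree $d$ has parity $(-1)^d$. The measure $\nu_Y$ satisfies (b).*

*Proof.* By the Leibniz rule, $\mathcal Q_Y$ is an algebra. Near $iy$, put $s=x-iy$ and $m=m_y$. Then

$$\mathrm L_Y=\partial_s^2-\frac{2m}s\,\partial_s-U'\partial_s ,$$

where $U$, like every $P\in\mathcal Q_Y$, is an even function of $s$ plus $O(s^{2m+1})$. The operator $\partial_s^2-(2m/s)\partial_s$ preserves even holomorphic functions and kills $s^{2m+1}$. The product $U'P'$ is again even up to $O(s^{2m+1})$. Hence the rational function $\mathrm L_YP$ has no pole and belongs to $\mathcal Q_Y$. Moreover $\mathrm L_YP=-(\deg P)P$ plus terms of lower degree.

Thus $\mathrm L_Y$ is a symmetric operator on each finite-dimensional space $\{P\in\mathcal Q_Y:\deg P\le d\}$. It has one eigenfunction for each degree that occurs, with eigenvalue equal to that degree. This gives (2), and the parity follows from the symmetry of $\nu_Y$.

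The algebra $\mathcal Q_Y$ contains all multiples of the positive polynomial $\prod_y(x^2+y^2)^{m_y}$. So all large degrees occur, and $\mathcal Q_Y$ is dense in $L^2(\nu_Y)$, because polynomials are dense for a measure with Gaussian tails. Finally $V_Y''\to1$ at infinity. Hence $V_Y$ is a bounded perturbation of a uniformly convex function, which implies (b) [4]. ∎

Chaos structures and logarithmic Sobolev inequalities are preserved by products and dilations, and the $i$th factor multiplies eigenvalues by $\omega_i$. This proves the "if" part of Theorem 6 and the assertions on (a) and (b).

Suppose now that all multiplicities are one, and let $h(t)=\prod_{y\in Y}(t-y)$ have degree $r$. Following Stieltjes, (6) reads $h''(y)=yh'(y)$ on $Y$, that is, $h''-th'+rh=0$. So $h$ is the monic Hermite polynomial $\mathrm{He}_r$, and $0\notin Y$ means that $r$ is even. The argument is reversible, which proves the last assertion of Theorem 6.

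In this case everything is explicit. Put $w_r(x)=i^{-r}\mathrm{He}_r(ix)$, so that $w_r''+xw_r'=rw_r$ and

$$d\nu_Y=C\,e^{-x^2/2}\,w_r(x)^{-2}\,dx .$$

The nonconstant eigenfunctions are

$$P_{r+1+j}=w_r\,\mathrm{He}_{j+1}+w_r'\,\mathrm{He}_j,\qquad j\ge0,$$

and they satisfy $P_{r+1+j}'=(r+1+j)\,w_r\,\mathrm{He}_j$. For $r=2$,

$$P_3=x^3+3x,\qquad P_4=x^4+2x^2-1,\qquad P_6=x^6-3x^4-9x^2+3,$$

and (2) can be seen on the identity $P_3^2=P_6+9P_4+6$.

## 5. The poles of the drift

From now on, (3) has a tame chaos structure. By Corollary 4, $\mathcal A$ consists of polynomials. The scalar product is extended bilinearly to $\mathbb C^n$.For $F\in\mathcal A$, the function $\nabla V\cdot\nabla F=\Delta F-\mathrm LF$ is a polynomial. Given $x_0\in\mathbb R^n$, Lemma 2 provides $F_1,\dots,F_n\in\mathcal A$ whose Jacobian $J$ does not vanish at $x_0$. By Cramer's rule, $J\nabla V$ is polynomial. Hence $dV$ is a closed rational form on $\mathbb C^n$. We call the irreducible components of its polar set the *poles*. They have no real point, and complex conjugation permutes them.

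The $F_i$ are algebraically independent, so $\mathbb C(x_1,\dots,x_n)$ is a finite extension of the fraction field $K$ of $\mathcal A_{\mathbb C}$. We use twice the following standard consequence.

**(R)** *The residue field of a discrete valuation of $\mathbb C(x_1,\dots,x_n)$, trivial on $\mathbb C$, is algebraic over the residue field of its restriction to $K$.*

**Lemma 9.** *Let $Z=\{P=0\}$, with $P$ irreducible, have no real point. Then $\nabla P\cdot\nabla P$ does not vanish identically on $Z$.*

*Proof.* The case $n=1$ is trivial. The function $|\operatorname{Im}z|+\frac14(1+|z|^2)^{1/2}$ attains its minimum on $Z$ at some $z_0$, and $\operatorname{Im}z_0\ne0$. Its differential at $z_0$ has the form $\zeta\mapsto\operatorname{Im}(w\cdot\zeta)$, with $w$ within distance $1/4$ of a real unit vector. Thus $w\cdot w\ne0$.

Let $P_r$ be the lowest homogeneous part of $P(z_0+\zeta)$. By minimality and Hurwitz's theorem, $P_r=\lim_{\tau\downarrow0}\tau^{-r}P(z_0+\tau\,\cdot)$ has no zero in the half-space $\operatorname{Im}(w\cdot\zeta)<0$. By homogeneity it has no zero outside $\{w\cdot\zeta=0\}$, so $P_r=c(w\cdot\zeta)^r$.

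Take linear coordinates $(s,y)$ centered at $z_0$, with $s=w\cdot\zeta$. Near $z_0$, the set $Z$ is given by a Weierstrass polynomial in $s$ whose roots are $o(|y|)$ and whose discriminant is not identically zero. Choose a closed ball $B$ of $y$-space on which the lowest homogeneous part of the discriminant does not vanish. For small $\tau$, a root is a holomorphic function of size $o(\tau)$ on $\tau B$. By Cauchy's estimate, its gradient at the center tends to $0$. So $Z$ has smooth points whose normal directions tend to $w$, and these are eventually not isotropic. ∎

**Lemma 10.** *Every pole $Z$ is a hyperplane $\{\alpha\cdot x=c\}$, with $\alpha$ a real unit vector and $c\notin\mathbb R$. Near a generic point of $Z$,*

$$V=-\kappa\log s+U,\qquad s=\alpha\cdot x-c,$$

*with $\kappa\ne0$ constant and $U$ holomorphic. Some element of $\mathcal A_{\mathbb C}$ vanishes on $Z$ to order exactly 2.*

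*Proof.* By Lemma 9, there are holomorphic normal coordinates $(s,y)$ near a generic point of $Z$. In these coordinates $Z=\{s=0\}$ and

$$\Gamma(F,G)=\partial_sF\,\partial_sG+g_s(d_yF,d_yG),\tag{7}$$

where $\partial_sg_s|_{s=0}$ is, up to a nonzero constant, the second fundamental form of $Z$. The operator $\Delta-\partial_s^2$ has holomorphic coefficients and contains $\partial_s$ only in a first-order term. Since $dV$ is closed, $V=-\kappa\log s+U$ with $\kappa$ constant and $U$ meromorphic.

Write $F=\sum_jF_j(y)s^j$, and let $\operatorname{ord}F$ be its order in $s$. Nonzero elements of $\mathcal A_{\mathbb C}$ have nonnegative order. Some have positive order, because any $n$ polynomials are algebraically dependent on $Z$.

*Step 1: $U$ is holomorphic.* Suppose that $U$ has a pole of order $k\ge1$. If $F\in\mathcal A_{\mathbb C}$ has order $a\ge1$, the dominant term of $\mathrm LF$ is $-\partial_sU\,\partial_sF$, so $\operatorname{ord}\mathrm LF=a-k-2$. Iterating, $k+2$ must divide $a$. The same applies to $\Gamma(F,F)$, which has order $2a-2$ by (7). Hence $k+2$ divides 2, which is impossible.

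It follows that $\kappa\neq0$. Since $\mathrm LF$ has no pole,

$$F_1=0\qquad\text{for all }F\in\mathcal A_{\mathbb C}.\tag{8}$$

Moreover, if $\operatorname{ord}F=a\ge1$,

$$\mathrm LF=a(a-1+\kappa)F_a\,s^{a-2}+O(s^{a-1}).\tag{9}$$

*Step 2: $1-\kappa$ is not a positive even integer.* Suppose it is, and call it $a_*$. Then no element has odd order, since by (9) one could otherwise lower an odd order by 2 indefinitely. By (9) again, $\{F:\operatorname{ord}F\ge a_*\}$ is stable under $\mathrm L$. It is a proper nonzero ideal, contrary to Lemma 2(ii).

Consequently, if $F$ has even order $a$, then $\mathrm L^jF$ has order exactly $a-2j$ for $j\le a/2$. This provides an element of order 2. It also shows that $F_a$ is a nonzero multiple of the restriction of $\mathrm L^{a/2}F$ to $Z$.

*Step 3: $Z$ is flat.* Let $\mathcal A_Z$ be the algebra of restrictions to $Z$ of elements of $\mathcal A_{\mathbb C}$. If $F$ and $G$ have the same order $a$, Step 2 applied to $F^2$ and $G^2$ shows that $(F_a/G_a)^2$ is a quotient of elements of $\mathcal A_Z$. The ratios $F_a/G_a$ make up the residue field of $K$ for the valuation $\operatorname{ord}$. By (R), $\mathcal A_Z$ therefore has transcendence degree $n-1$. So the differentials $d_yF_0$ span the cotangent space of $Z$ at generic points.

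Now apply (8) to $F$, $G$ and $\Gamma(F,G)$. By (7), $\partial_sg_s(d_yF_0,d_yG_0)=0$ at $s=0$. The second fundamental form vanishes, and $Z$ is a hyperplane. A complex hyperplane without real points has the stated form. ∎

**Lemma 11.** *In Lemma 10, $\kappa=-2m$ for an integer $m\ge1$, and $\partial_s^jU=0$ on $Z$ for $j=1,3,\dots,2m-1$.*

*Proof.* The coordinates $(s,y)$ are now Euclidean. Suppose that every element of $\mathcal A$ is even in $s$. Being real, it is then invariant under the reflections in both $Z$ and $\bar Z$. Hence it is invariant under a nonzero translation along $\alpha$, and so it is constant in the direction $\alpha$. This contradicts Lemma 2(i).

There is therefore a least odd index $a$ such that $F_a\not\equiv0$ for some $F\in\mathcal A_{\mathbb C}$, and $a\ge3$ by (8). For odd $r<a$, the coefficient of $s^r$ in $\mathrm LF$ vanishes. Since $F_r=0$, this reads

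$$(r+2)(r+1+\kappa)F_{r+2}=\sum_{i+j=r+2}ij\,U_iF_j+\sum_{i+j=r}\nabla_yU_i\cdot\nabla_yF_j .\tag{10}$$

We claim that $U_b=0$ for all odd $b<a$. Otherwise let $b$ be the least odd index with $U_b\not\equiv0$. For every $F$ of order 2, equation (10) with $r=b$ reduces to

$$(b+2)(b+1+\kappa)F_{b+2}=2b\,U_bF_2 .$$

The right-hand side is not identically zero. So $a=b+2$, and $F_a=\varepsilon F_2$ with a function $\varepsilon(y)\not\equiv0$ that does not depend on $F$. But $\Gamma(F,F)$ also has order 2, and its coefficients of $s^2$ and $s^a$ are $4F_2^2$ and $4aF_2F_a$. Hence $a\varepsilon=\varepsilon$, a contradiction.

By the claim, the right-hand side of (10) vanishes for $r=a-2$ and every $F$. Choosing $F$ with $F_a\not\equiv0$ gives $\kappa=1-a$. Take $m=(a-1)/2$. ∎

## 6. Proof of Theorem 6

It remains to prove the "only if" part. Let $Z_j=\{\ell_j=0\}$, with $\ell_j=\alpha_j\cdot x-c_j$, be the poles. By Lemmas 10 and 11,

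$$V=Q+\sum_j2m_j\log\ell_j ,\tag{11}$$

where $Q$ is a polynomial, real up to an additive constant, and conjugate poles have the same $m_j$. We first bound the degree of $Q$. The argument uses a straight-line orbit of a homogeneous potential, a device familiar from non-integrability proofs [21].

**Lemma 12.** *The polynomial $Q$ has degree at most 2.*

*Proof.* Suppose it has degree $k\ge3$ and top homogeneous part $Q_k$. Give an operator $a(x)\partial^\beta$, with $a$ rational, the weight $\deg a+(k-1)|\beta|$. Then $\mathrm L$ has weight $2k-2$ and leading symbol $h=|\xi|^2-\nabla Q_k\cdot\xi$. The weight of a commutator is at most the sum of the weights minus $k$, and its component of that weight is the Poisson bracket of the leading symbols.

Let $f$ be the top homogeneous part of some $F\in\mathcal A_{\mathbb C}$, and let $D$ be the Hamiltonian vector field of $h$. The component of $T_r$ of weight $\deg f+r(k-2)$ is $D^rf$. By Proposition 3, the degree of $D^rf$ in $\xi$ is bounded independently of $r$. In the variables $x$ and $v=2\xi-\nabla Q_k$,

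$$D=v\cdot\nabla_x+\nabla W\cdot\nabla_v,\qquad W=\tfrac12|\nabla Q_k|^2 .$$

Replacing $v$ by $iv$, the same degree bound holds for the vector field of Newton's equation $x''=-\nabla W(x)$. Since $W\ge0$, the real solutions $x(t;x_0,v_0)$ of this equation are global, and analytic in all variables. Their Taylor expansion in $t$ therefore shows that $f(x(1;x_0,v_0))$ is a polynomial in $v_0$, of degree bounded independently of $x_0$.

By (R) for the valuation $-\deg$, there are $n$ algebraically independent top parts $f_1,\dots,f_n$. Let $\theta$ maximize $W$ on the unit sphere, so that $W(\theta)>0$. The linear form $\theta\cdot x$ satisfies a polynomial equation over $\mathbb C[f_1,\dots,f_n]$. For $(x_0,v_0)$ in a dense set, its leading coefficient does not vanish at $x(1;x_0,v_0)$. For such data the function

$$y(\sigma)=\theta\cdot x(1;x_0,v_0+\sigma\theta),\qquad\sigma\in\mathbb R,$$

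satisfies $R(\sigma,y(\sigma))=0$ for a nonzero polynomial $R$ of bounded degree. Normalizing $R$ and passing to the limit, the same is true for $(x_0,v_0)=(0,0)$.

But $\nabla W(\theta)$ is parallel to $\theta$, so in this case the motion stays on the line $\mathbb R\theta$. There it obeys $\varphi''=-(2k-2)W(\theta)\varphi^{2k-3}$. Let $\varphi$ be the solution with $\varphi(0)=0$ and $\varphi'(0)=1$, which is periodic. By scaling,

$$y(\sigma)=\sigma^{1/(k-1)}\,\varphi\big(\sigma^{(k-2)/(k-1)}\big),\qquad\sigma>0 .$$

This analytic function is not identically zero and has infinitely many zeros, so it is not algebraic. This is a contradiction. ∎

Lemma 11 with $j=1$ gives, for every pole $Z_j$, the identity of rational functions

$$\alpha_j\cdot\nabla Q+\sum_{k\ne j}\frac{2m_k\,\alpha_j\cdot\alpha_k}{\ell_k}=0\qquad\text{on }Z_j .\tag{12}$$

**Lemma 13.** *Any two of the vectors $\alpha_j$ are parallel or orthogonal.*

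*Proof.* Call a pair of poles *oblique* if their normals are neither parallel nor orthogonal. Suppose such pairs exist, and choose one, $(Z_j,Z_k)$, for which

$$\min\{|\operatorname{Im}z|:z\in Z_j\cap Z_k\}$$

is largest. This minimum equals $|\eta|$, where $\eta$ is the point of the plane $\operatorname{span}(\alpha_j,\alpha_k)$ with $\alpha_j\cdot\eta=\operatorname{Im}c_j$ and $\alpha_k\cdot\eta=\operatorname{Im}c_k$.

In (12), the singularity along $Z_j\cap Z_k$ must be cancelled. So a third pole $Z_l$ contains $Z_j\cap Z_k$. Its normal lies in the same plane, and $\alpha_l\cdot\eta=\operatorname{Im}c_l$.

Choose the signs of the three equations so that the imaginary parts of $c_j,c_k,c_l$ are positive. The three normals are then pairwise nonparallel and lie in an open half-plane. Hence two of them make an angle $\vartheta\in(0,\pi/2)$. If $b,b'>0$ are the corresponding imaginary parts, then

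$$|\eta|^2=\frac{b^2+b'^2-2bb'\cos\vartheta}{\sin^2\vartheta}.$$

Replace one of these two poles by its conjugate. The new pair is oblique, and its squared minimum is $(b^2+b'^2+2bb'\cos\vartheta)/\sin^2\vartheta$. This is larger than $|\eta|^2$, a contradiction. ∎

*End of the proof of Theorem 6.* By Lemma 13, only poles parallel to $Z_j$ contribute to the sum in (12), and their terms are constant on $Z_j$. So $\alpha_j\cdot\nabla Q$ is constant on $Z_j$, which means that $\alpha_j$ is an eigenvector of the constant matrix $\nabla^2Q$. Choose an orthonormal eigenbasis of $\nabla^2Q$ containing the directions of all the $\alpha_j$. In these coordinates (11) becomes $V=\sum_iV_i(x_i)$, where

$$V_i(x)=Q_i(x)+\sum_z2m_z\log(x-z),\qquad\deg Q_i\le2,$$

and $z$ runs over a finite set of nonreal points, invariant under conjugation.

Some $F\in\mathcal A$ depends on $x_i$, and all its powers are in $L^2(\mu)$. By Fubini's theorem, $e^{-V_i}dx$ has moments of all orders. Hence $Q_i$ has degree 2 and positive leading coefficient. After a translation and a dilation we may assume that $Q_i=x^2/2$. Lemma 11 then gives

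$$z+\sum_{z'\ne z}\frac{2m_{z'}}{z-z'}=0,\qquad\sum_{z'\ne z}\frac{m_{z'}}{(z-z')^{2j+1}}=0\quad(1\le j<m_z).\tag{13}$$

Multiply the first equation by $m_z\operatorname{Re}z$, take real parts and sum over $z$. This gives

$$\sum_zm_z(\operatorname{Re}z)^2+\sum_{z\ne z'}m_zm_{z'}\frac{(\operatorname{Re}(z-z'))^2}{|z-z'|^2}=0 .$$

So every $z$ is of the form $iy$, with $y$ real and nonzero, and (13) becomes (6). These points $y$ form a configuration $Y_i$, and $V_i=V_{Y_i}$. The proof is complete. ∎

## 7. Remaining questions

Three points are not settled here.

First, we know no configuration with a multiplicity $m_y\ge2$, and we have not excluded one. For such a configuration, the Schrödinger form of $\mathrm L_Y$ would have trivial monodromy and a pole $m_y(m_y+1)(x-iy)^{-2}$. By Oblomkov's theorem [20], a Wronskian of Hermite polynomials would then have a multiple zero away from the origin. This would contradict a conjecture of Veselov [12]. Under that conjecture, the factors in Theorem 6 are exactly the dilations of the measures $C\,e^{-x^2/2}w_r^{-2}dx$, $r=0,2,4,\dots$ Theorem 6 itself does not depend on it.

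Second, on curved manifolds we have only proved Corollary 4. It is natural to expect that a complete manifold with a tame chaos structure is flat, so that Theorem 6 would list all the smooth examples.

Third, tameness enters the classification only through Proposition 3. We do not know whether it follows from (2).
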